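\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Blocking, concavity and counting]
{Insecurity of nonflat surfaces of positive genus by concavity and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{blocking set, security, minimal geodesic, pole, chord theorem, flat torus}
\subjclass[2020]{53C22, 53C24}

\begin{abstract}
Two points of a riemannian manifold form a secure pair if some
finite set of other points meets all geodesics between them. It is
conjectured that a closed manifold in which every pair is secure
must be flat. Bangert and Gutkin confirmed this for the two-torus,
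and showed that a surface of higher genus has no secure pair at all.

We give short proofs of both theorems. For the torus, the main tool
is that the length of the shortest loop in the $n$-th multiple of a
based homotopy class is concave in $n$. For higher genus we count
orbit points in the universal covering.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We first fix the language. Riemannian manifolds are smooth,
connected and complete. Geodesics have unit speed and positive
length, and a geodesic {\em passes through} the points that it
visits at interior times. Let $p,q$ be points of a riemannian
manifold $M$, possibly equal. A {\em blocking set} for $(p,q)$ is a
finite set $B\subset M\setminus\{p,q\}$ that meets each geodesic
from $p$ to $q$. Pairs that have a blocking set are called {\em
secure}. The manifold is {\em secure} if all of its pairs are
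secure, and {\em totally insecure} if none is.

Closed flat manifolds are secure \cite{GS06}. The converse was
proposed in \cite{BG08,LS07}.

\begin{conjecture}
Every secure closed riemannian manifold is flat.
\end{conjecture}

Bangert and Gutkin \cite{BaG08,BaG10} settled the case of surfaces
of positive genus by the two theorems below. The purpose of this
note is to prove them more simply. The first appears here as
Theorem~\ref{torus_thm}.

\begin{theorem1}
For a riemannian metric on the two-torus, security is equivalent to
flatness. Moreover, the metric is flat as soon as all pairs $(p,p)$
are secure.
\end{theorem1}

The second appears as Theorem~\ref{genus_thm}.

\begin{theorem2}
Every riemannian metric on a closed surface of negative Euler
characteristic is totally insecure.
\end{theorem2}

On the torus we work with one point at a time: if $(p,p)$ is secure,
then $p$ has no conjugate points. The proof of Theorem~2 applies, in
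any dimension, to closed manifolds whose fundamental group grows
exponentially. The paper \cite{BaG10} has further results on pairs
$p\ne q$ in nonflat tori, notably in generic tori and in tori of
revolution. We do not treat those.

\medskip

The proofs in \cite{BaG10} produce joining geodesics that spend all
but a bounded amount of time near closed geodesics. For the torus
this requires Busemann functions, corays, and the description of
minimal geodesics and rays in a strip \cite{Mo,Ba1,Ba2}. Flatness
then comes from theorems of Innami \cite{In} and E.~Hopf \cite{HoE}.
For higher genus the argument rests on the theory of Morse
\cite{Mo}. The independent work of Ho \cite{WKH} also relies on
asymptotic minimal geodesics and on \cite{In,HoE}.

For the torus we keep the family of geodesics used in these papers,
and their route to flatness through closed minimal geodesics and
E.~Hopf's theorem. The asymptotic analysis is replaced by a
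concavity inequality, and Innami's theorem by a short argument with
bases of $\Z^2$. Apart from E.~Hopf's theorem we assume only
textbook facts.

Our proof of Theorem~2 adapts the halving argument of Burns and
Gutkin \cite{BG08} and of Lafont and Schmidt \cite{LS07}. They count
all joining geodesics, and obtain total insecurity for manifolds
with positive entropy and no conjugate points. By the same method
Gutkin \cite{Gut09} bounded from below the supremum, over all pairs,
of the number of obstacles needed when $\pi_1(M)$ grows
exponentially. We count only one shortest geodesic in each homotopy
class. This handles each individual pair, with no assumption on
conjugate points.

\section{Segments, lines, and chords}\label{background}

Let $X$ be the universal riemannian covering of $M$, with distance
$d$. A geodesic $c$ in $X$ is {\em minimal} if
$d(c(s),c(t))=|s-t|$ for all $s,t$. We call it a {\em segment} if
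its domain is compact, and a {\em line} if its domain is $\R$. Any
two distinct points are joined by a segment. We recall two standard
facts.
\begin{itemize}
\item[(M1)] A broken geodesic whose length equals the distance
between its endpoints has no corners.
\item[(M2)] Let $y\ne z$ lie on a minimal geodesic $c$, with $z$ an
interior point. Then the part of $c$ between $y$ and $z$ is the only
segment joining them.
\end{itemize}
The second follows from the first, since substituting another
segment would create a corner at $z$. A line has no conjugate
points; this will let us apply the following theorem.

\begin{thm}[E.~Hopf \cite{HoE}]\label{hopf_thm}
A riemannian two-torus without conjugate points is flat.
\end{thm}

We also need the universal chord theorem of L\'evy \cite{Le} and
H.~Hopf \cite{HoH}. We include the classical proof.

\begin{lem}\label{chord_lem}
Let $k\in\R^2\setminus\{0\}$, let $n\ge1$ be an integer, and let
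$c\subset\R^2$ be a simple arc from $x$ to $x+nk$. Then $c$ contains
two points of the form $y$ and $y+k$.
\end{lem}

\begin{proof}
Let $k$ point horizontally to the right. Take the part of $c$
between a highest point $u$ and a lowest point $w$, and prolong it
by vertical half-lines going up from $u$ and down from $w$. By the
Jordan curve theorem, the resulting curve divides the plane into a
left side and a right side. A translate $c+jk$ that misses $c$
misses this whole curve. Since it contains $u+jk$, it lies on the
right if $j>0$ and on the left if $j<0$.

Suppose that $c-k$ misses $c$, and hence so does $c+k$. If $c+jk$
misses $c$ for some $j\ge1$, then $c+jk$ and $c-k$ lie on different
sides, so $c+(j+1)k$ misses $c$. By induction $c+nk$ misses $c$. But
both arcs contain $x+nk$.
\end{proof}

\section{Outline of the argument for the torus}\label{outline}

Until section~\ref{torus} inclusive, $X$ is the plane $\R^2$ with a
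$\Z^2$-periodic riemannian metric, and $T^2=X/\Z^2$. Given $x\in X$
and $k\in\Z^2\setminus\{0\}$, put
\begin{equation}\label{a_eq}
a_n=d(x,x+nk),\qquad n=0,1,2,\dots
\end{equation}
An {\em axis} of $k$ is a line $\gamma$ such that
$\gamma(t+L)=\gamma(t)+k$ for some $L>0$ and all $t$. The point $x$
lies on an axis of $k$ exactly when $a_n=na_1$ for all $n$. Indeed,
if this holds, then the translates by $\Z k$ of a segment from $x$
to $x+k$ fit together into a line. The converse is clear.

In section~\ref{concavity} we show that the sequence $a_n$ is always
concave. In section~\ref{key} we suppose that the loops at the
projection of $x$ can be blocked. Two long segments then pass
through the same obstacle, and exchanging their ends gives an
inequality opposite to concavity. This forces $a_n$ to be linear. In
section~\ref{torus} we prove that if $x$ lies on an axis of every
$k$, then every geodesic through $x$ is a line. Once this is known
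for all $x$, Theorem~\ref{hopf_thm} applies.

\begin{exa}
On a round torus of revolution, let $k$ be the class of the
parallels. Its axes are the lifts of the inner equator. Hence
$(p,p)$ can be secure only if $p$ is on that equator. For such $p$
it is indeed secure \cite[section~7]{BaG10}, so one secure pair does
not imply flatness.
\end{exa}

\section{Minimal geodesics in a periodic plane}\label{concavity}

The existence of axes and their use as barriers go back to Morse
\cite{Mo} and Hedlund \cite{He}. Here existence is a by-product of
the proof of concavity.

\begin{lem}\label{concave_lem}
Let $k\in\Z^2\setminus\{0\}$.
\begin{itemize}
\item[(a)] For every $x\in X$ the sequence \eqref{a_eq} is concave
and nondecreasing.
\item[(b)] The vector $k$ has an axis.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $n\ge1$. By Lemma~\ref{chord_lem}, a segment from $x$ to
$x+nk$ contains points $y$ and $y+k$. Put $\tau=d(x,y+k)-d(x,y)$.
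Translation by $k$ is an isometry, so
\begin{align}
a_{n+1}&\le d(x,y+k)+d(y,x+nk)=a_n+\tau,\label{up_eq}\\
a_{n-1}&\le d(x,y)+d(y+k,x+nk)=a_n-\tau.\label{down_eq}
\end{align}
Adding, we get $a_{n-1}+a_{n+1}\le2a_n$. An infinite concave
sequence of nonnegative numbers is nondecreasing.

(b) Let $x$ minimize the periodic function $z\mapsto d(z,z+k)$. By
(a) and \eqref{up_eq} we have $\tau\ge0$. As $y$ and $y+k$ lie on
one segment from $x$, this gives $\tau=d(y,y+k)\ge a_1$. By
\eqref{down_eq}, $a_n\ge a_{n-1}+a_1$. The reverse is the triangle
inequality, so $a_n=na_1$.
\end{proof}

\begin{lem}\label{box_lem}
Take linearly independent $k,l\in\Z^2$ as a coordinate basis of
$\R^2$. There is $C\ge1$ such that, along any segment, each
coordinate stays within $C$ of the interval between its values at
the endpoints.
\end{lem}

\begin{proof}
Call the $l$-coordinate the height. An axis $A$ of $k$ lies in a
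horizontal strip of some height $H$, and it meets every path that
crosses this strip. Suppose that a point $z$ of a segment $c$ is
higher than both endpoints by more than $H+1$. Then, for some
$j\in\Z$, the strip translated by $jl$ lies strictly above the
endpoints and strictly below $z$. So $c$ meets the line $A+jl$ both
before and after $z$. By (M2), $z\in A+jl$, which is false. The
lower bound and the other coordinate are treated in the same way.
\end{proof}

\section{The key lemma}\label{key}

This is the only step in the proof of flatness that uses blocking.
The device of exchanging the ends of two minimal geodesics at a
common point is familiar from \cite{Mo,Ba1}.

\begin{lem}\label{key_lem}
Let $x\in X$ project to $p\in T^2$. If $(p,p)$ is secure, then $x$
lies on an axis of every $k\in\Z^2\setminus\{0\}$.
\end{lem}

\begin{proof}
Place the origin at $x$, so that $a_n=d(0,nk)$, and use coordinates
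as in Lemma~\ref{box_lem}. Let $\tilde B\subset X$ be the preimage
of a blocking set. For each $n\ge1$ choose a segment $c_n$ from $0$
to $nk$. It passes through a point of $\tilde B$, which by
Lemma~\ref{box_lem} lies in $[-C,n+C]\times[-C,C]$. Write this point
as $b_n+i_nk$, where $i_n\in\{0,\dots,n\}$ and $b_n$ belongs to the
finite set $\tilde B\cap[-C,C]^2$. Put $j_n=n-i_n$.

Pass to a subsequence along which $b_n=b$ is constant and the
nonnegative integers $i_n$ and $j_n$ are both nondecreasing. Take
two indices $n<n'$ in it. After translation, $c_n$ and $c_{n'}$
become segments
\[
c\ \text{ from $-ik$ to $jk$},\qquad
c'\ \text{ from $-i'k$ to $j'k$}.
\]
Both pass through $b$, and we have $0\le i\le i'$ and
$0\le j\le j'$.

Exchange the parts of $c$ and $c'$ after $b$. We obtain broken
geodesics from $-ik$ to $j'k$ and from $-i'k$ to $jk$, of total
length $a_{i+j}+a_{i'+j'}$. By concavity,
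\[
a_{i+j}+a_{i'+j'}\le a_{i+j'}+a_{i'+j}.
\]
So each of the two broken geodesics realizes the distance between
its endpoints. By (M1) they have no corner at $b$. Thus $c$ and $c'$
have the same velocity at $b$, and are overlapping pieces of one
geodesic. Since $c\ne c'$, one of them passes through an endpoint of
the other.

Translating back, we find $N\in\{n,n'\}$ and $m\in\Z$ such that
$c_N$ passes through $mk$. Hence $a_N=a_{|m|}+a_{|N-m|}$, with both
terms positive. The sequence is nondecreasing, so $0<m<N$. Concavity
and $a_0=0$ give
\[
a_m\ge\frac mN\,a_N,\qquad a_{N-m}\ge\frac{N-m}N\,a_N,
\]
and both must be equalities. A concave sequence that meets its
secant over $[0,N]$ at an interior index is linear on $[0,N]$. As
$n$ can be taken arbitrarily large, the whole sequence is linear.
\end{proof}

\section{Secure two-tori are flat}\label{torus}

The next proposition is a pointwise form of the result of Innami
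\cite[Corollary~3.2]{In}. A similar statement is derived from the
structure theory of minimal geodesics in \cite[section~8]{BaG10}.
The proof below uses only the shortening of a corner and the mediant
construction known from Farey fractions.

\begin{prop}\label{pole_prop}
If $x\in X$ lies on an axis of every $k\in\Z^2\setminus\{0\}$, then
every complete geodesic through $x$ is a line.
\end{prop}

\begin{proof}
Place the origin at $x$, and put $\|k\|=d(0,k)$ for $k\in\Z^2$. This
function is even and subadditive, and by hypothesis $\|nk\|=n\|k\|$
for integers $n\ge0$. For $k\ne0$ let $v(k)$ be the velocity at $0$
of an axis of $k$, chosen so that $v(-k)=-v(k)$.

Let $V$ be the set of unit vectors at $0$ that are tangent to lines.
It is compact, and $V=-V$. Suppose that it omits a unit vector $w$.
Then $\R w$ splits $V$ into two disjoint compact sets $V_+$ and
$V_-=-V_+$. Call $k$ {\em red} if $v(k)\in V_+$, and {\em blue} if
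$v(k)\in V_-$.

Let $r=\min_{k\ne0}\|k\|$. By (M1) and compactness, there is
$\delta>0$ such that
\[
d\bigl(\exp_0(-rv),\exp_0(rv')\bigr)\le2r-\delta
\qquad\text{for all }v\in V_+,\ v'\in V_-.
\]
If $k$ is red and $l$ is blue, go along their axes from $-k$ to $0$
to $l$, and take this shortcut at the corner. We get
\begin{equation}\label{corner_eq}
\|k+l\|\le\|k\|+\|l\|-\delta.
\end{equation}

Opposite vectors have opposite colors, so $\Z^2$ has a basis with
$e_1$ red and $e_2$ blue. Start from $(k,l)=(e_1,e_2)$ and repeat
the following step: form $s=k+l$, and substitute it for whichever of
$k,l$ has the color of $s$. At every stage $k$ is red and $l$ is
blue. Their coordinates in the basis $e_1,e_2$ are nonnegative and
satisfy $k_1l_2-k_2l_1=1$. This last equation gives
\[
s_1k=k_1s-e_2,\qquad s_1l=l_1s+e_2,
\]
and therefore
\[
s_1\bigl(\|k\|+\|l\|\bigr)\le s_1\|s\|+2\|e_2\|.
\]
By \eqref{corner_eq}, $s_1\le2\|e_2\|/\delta$. Symmetrically,
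$s_2\le2\|e_1\|/\delta$. But the integer $s_1+s_2$ increases at
every step, a contradiction.
\end{proof}

We can now prove Theorem~1, together with its analogue for the Klein
bottle.

\begin{thm}\label{torus_thm}
For a riemannian two-torus or Klein bottle $M$, the following are
equivalent:
\begin{itemize}
\item[(a)] $M$ is flat;
\item[(b)] $M$ is secure;
\item[(c)] the pair $(p,p)$ is secure for every $p\in M$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (b) implies (c). Assume (c). Blocking sets lift to a double
covering, so we may suppose that $M$ is a torus. By
Lemma~\ref{key_lem} and Proposition~\ref{pole_prop}, every complete
geodesic in $X$ is a line. Thus $M$ has no conjugate points, and
Theorem~\ref{hopf_thm} gives (a).

That (a) implies (b) is the known midpoint argument; see
\cite{GS06}. The deck group acts on the euclidean plane and contains
a lattice $\Lambda$ of translations with finite index. The midpoints
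between lifts of $p$ and lifts of $q$ fill finitely many cosets of
$\frac12\Lambda$, so they project to a finite set $F\subset M$. Each
geodesic from $p$ to $q$ contains one from $p$ to $q$ that passes
through neither point. The midpoint of the latter lies in
$F\setminus\{p,q\}$, which is therefore a blocking set.
\end{proof}

\section{Total insecurity in higher genus}\label{higher}

Of the preceding material, this section uses only (M2). Let
$M=X/\Gamma$ be a closed riemannian manifold, where $\Gamma$ is the
deck group. For $x,y\in X$ set
\[
N_{x,y}(T)=\#\{g\in\Gamma:\ d(x,gy)\le T\},\qquad
h=\limsup_{T\to\infty}\frac{\log N_{x,y}(T)}{T}.
\]
By the triangle inequality, $h$ does not depend on $x$ and $y$. The
orbit $\Gamma y$ is quasi-isometric to $\Gamma$ with a word metric
(the \v Svarc--Milnor lemma; see \cite{Mi}). Hence $h$ is finite,
and it is positive exactly when $\Gamma$ has exponential growth.

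\begin{prop}\label{growth_prop}
If $M$ has a secure pair, then $h=0$.
\end{prop}

\begin{proof}
Let $x,y\in X$ project to a secure pair, and let $Z\subset X$
consist of one lift of each point of a blocking set. Choose $\rho>0$
such that distinct points of any $\Gamma$-orbit are at least $\rho$
apart.

For each $g\in\Gamma$ with $0<d(x,gy)\le T$ choose a segment $c_g$
from $x$ to $gy$. It passes through a point $z\in\Gamma Z$, and $z$
is within $T/2$ of one of its endpoints.

Consider first those $g$ for which $d(x,z)\le T/2$. There are at
most $\sum_{b\in Z}N_{x,b}(T/2)$ possible points $z$. By (M2), the
point $z$ determines the initial velocity of $c_g$. Segments $c_g$
with the same initial velocity end at distinct points of $\Gamma y$,
so their lengths differ by at least $\rho$. Thus each $z$ accounts
for at most $1+T/\rho$ elements $g$.

For the remaining $g$, apply the same count to the reversed segments
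$g^{-1}c_g$, which run from $y$ to $g^{-1}x$. Altogether,
\[
N_{x,y}(T)\le1+\Bigl(1+\frac T\rho\Bigr)
\sum_{b\in Z}\bigl(N_{x,b}(T/2)+N_{y,b}(T/2)\bigr).
\]
Taking growth rates, we obtain $h\le h/2$. Since $0\le h<\infty$, it
follows that $h=0$.
\end{proof}

\begin{thm}\label{genus_thm}
A closed riemannian surface $M$ with $\chi(M)<0$ has no secure pair.
\end{thm}

\begin{proof}
The surface $M$ also carries a metric of curvature $-1$. For that
metric $h=1$, because the area of a hyperbolic disc of radius $T$
grows like $e^T$. The given metric is bilipschitz equivalent to it,
and so has $h>0$. Now apply Proposition~\ref{growth_prop}.
\end{proof}

\end{document}
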